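\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A direct proof of the Picone identity for variable exponent operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Picone identity of Arora, Giacomoni and Warnault for strictly convex, $p(x)$-homogeneous integrands $A$. Earlier proofs first establish the convexity of the root $A^{r/p(x)}$. We dispense with that step by comparing the two gradients on one level set of $A$. A single computation then covers every $r\geq1$ and determines all cases of equality, which corrects the strictness clause of the original statement. The D\'{\i}az--Sa\'a inequality follows by a factorization.
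\end{abstract}

\section{Introduction and main results}

This note gives a simpler proof of the Picone identity for operators with variable exponent, \cite[Theorem 1.1]{AGW}. The prototype goes back to Picone \cite{Pi}: for differentiable functions $u>0$ and $w\geq0$,
\begin{equation}\label{classical}
|\nabla w|^2-\Big\langle\nabla u,\nabla\Big(\frac{w^2}{u}\Big)\Big\rangle=\Big|\nabla w-\frac wu\nabla u\Big|^2\geq0 .
\end{equation}
Allegretto and Huang \cite{AH} obtained the analogue for the $p$-Laplacian,
\begin{equation}\label{plap}
|\nabla u|^{p-2}\Big\langle\nabla u,\nabla\Big(\frac{w^p}{u^{p-1}}\Big)\Big\rangle\leq|\nabla w|^p .
\end{equation}
Versions for Finsler norms and for nonsmooth integrands are in \cite{Ja} and \cite[Lemma 5.1]{Mo}. In these results the exponent of the test function equals the degree of the integrand. When $p$ varies with $x$, one needs instead the test function $w^r/u^{r-1}$ with an independent constant $r$.

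For a convex $p$-homogeneous integrand $A$ and $1<r\leq p$, this was done by Brasco and Franzina \cite[Proposition 2.9]{BF}. Their argument is pointwise, so it also applies to variable exponents, and it is the shortest earlier proof known to us. It settles $r=p$ and then applies that case to the root $A^{r/p}$. The convexity of the root comes from a separate lemma, \cite[Lemma 2.1]{BF}, which passes from convex level sets to subadditivity. The proof in \cite{AGW} rests on a strict form of the same lemma and treats $r=1$ and $r>1$ separately. In \cite{TG}, strict convexity of the root is a hypothesis.

The proof below needs no such lemma, does not differentiate the root, and makes no reduction to $r=p$. It uses one tangent plane of $A$ and one tangent line of $\tau\mapsto\tau^r$. These two steps also give the cases of equality, which \cite[Proposition 2.9]{BF} does not address.

We work in the setting of \cite{AGW}. Let $\Omega\subset\R^N$ be a bounded domain and let $p\in C(\overline\Omega)$ with $p_-\eqdef\min p>1$. Let $A:\Omega\times\R^N\to\R$ be continuous, differentiable in its second variable, and such that for a.e.\ $x\in\Omega$:
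\begin{itemize}
\item[$(A1)$] $A(x,\lambda\xi)=\lambda^{p(x)}A(x,\xi)$ for all $\lambda>0$ and $\xi\in\R^N$;
\item[$(A2)$] $A(x,\cdot)$ is strictly convex.
\end{itemize}
We do not assume that $A(x,\cdot)$ is even. For $r\geq1$, put
\[
a(x,\xi)\eqdef\frac{\partial_\xi A(x,\xi)}{p(x)},\qquad
\dot V_+^r\eqdef\{v:\Omega\to(0,\infty)\ |\ v^{1/r}\in W_0^{1,p(x)}(\Omega)\}.
\]
A function of $W^{1,1}(\Omega)$ has a representative that is absolutely continuous on almost all segments parallel to the axes, and whose classical partial derivatives are the weak ones \cite[Theorem 2.1.4]{Zi}. We always use such a representative, and positivity refers to it. Gradients of powers and quotients are thus given a.e.\ by the rules of calculus. For $r\geq p(x)$ we read the right-hand side of \eqref{picone} below with $0^0=1$, $0^{-\alpha}=\infty$ for $\alpha>0$, and $0\cdot\infty=0$.

\begin{thm}[Picone identity]\label{main}
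Assume $(A1)$ and $(A2)$. Let $r\geq1$ and $v_0,v\in\dot V_+^r$. Then, for a.e.\ $x\in\Omega$,
\begin{equation}\label{picone}
\Big\langle a(x,\nabla v_0^{1/r}),\nabla\Big(\frac{v}{v_0^{(r-1)/r}}\Big)\Big\rangle
\leq A^{\frac r{p(x)}}(x,\nabla v^{1/r})\,A^{\frac{p(x)-r}{p(x)}}(x,\nabla v_0^{1/r}).
\end{equation}
Equality holds at $x$ in the following cases, and the inequality is strict in all others:
\begin{itemize}
\item[\rm(a)] $\nabla(v/v_0)(x)=0$;
\item[\rm(b)] $r=1$ and $\nabla v(x)=\lambda\nabla v_0(x)$ for some $\lambda\geq0$;
\item[\rm(c)] $r<p(x)$ and $\nabla v_0(x)=0$.
\end{itemize}
\end{thm}

Inequality \eqref{picone} is that of \cite[Theorem 1.1]{AGW}, without the assumption that $v_0$ and $v$ are bounded. There it is said to be strict whenever $r>1$ or $v/v_0$ is nonconstant. That clause is false as written (Remark \ref{examples}), and the list (a)--(c) is its exact replacement.

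The first consequence drawn in \cite{AGW} is an extension of the D\'{\i}az--Sa\'a inequality \cite{DS}, see also \cite{TG}:
\[
\int_\Omega\Big(-\frac{\dive a(x,\nabla w_1)}{w_1^{r-1}}+\frac{\dive a(x,\nabla w_2)}{w_2^{r-1}}\Big)(w_1^r-w_2^r)\,dx\geq0 .
\]
As in those papers, the left-hand side stands for $\int_\Omega D\,dx$, where
\[
D\eqdef\Big\langle a(x,\nabla w_1),\nabla\Big(w_1-\frac{w_2^r}{w_1^{r-1}}\Big)\Big\rangle
+\Big\langle a(x,\nabla w_2),\nabla\Big(w_2-\frac{w_1^r}{w_2^{r-1}}\Big)\Big\rangle .
\]

\begin{thm}[D\'{\i}az--Sa\'a inequality]\label{DSthm}
Assume $(A1)$ and $(A2)$. Let $1\leq r\leq p_-$ and let $w_1,w_2\in W_0^{1,p(x)}(\Omega)$ be positive. Then $D\geq0$ a.e. Moreover, $\int_\Omega D\,dx=0$ if and only if $w_2=cw_1$ for a constant $c>0$, and either $c=1$ or $\nabla w_1=0$ a.e.\ in $\{p>r\}$.
\end{thm}

The further hypotheses of \cite[Theorem 1.2]{AGW}, a growth bound on $\partial_\xi a$ and the boundedness of $w_1/w_2$ and $w_2/w_1$, make the two terms of $D$ separately integrable. They are not needed for its sign.

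The ingredients of our proof are classical. For $A=|\xi|^p$ and $r=p$, the division into a Cauchy--Schwarz step and a scalar step is that of \cite{AH}. Inequality \eqref{level} below is known as the fundamental inequality of Finsler geometry \cite[Section 1.2]{BCS} and as a generalized H\"older inequality \cite[Section 2]{HPR}; we prove it on the spot. Rescaling to a common level is the usual passage from Young's to H\"older's inequality, and \cite[Remark 2.10]{BF} uses it to compare two forms of \eqref{picone}. Our contribution is to combine these ideas into a proof that avoids the convexity of the root and yields the exact equality cases.

Section 2 contains both proofs. We do not revisit the applications to boundary value problems in \cite{AGW}.

\section{Picone identity and D\'{\i}az--Sa\'a inequality}

\subsection{Picone identity}

We fix $x$ and omit it from the notation. By $(A1)$, $A(0)=0$. For $\xi\neq0$, $(A2)$ gives $2^{-p}A(\xi)=A(\xi/2)<A(\xi)/2$, so $A(\xi)>0$. Hence $0$ minimizes $A$ and $a(0)=0$. Differentiating $(A1)$ at $\lambda=1$ gives Euler's relation $\langle a(\xi),\xi\rangle=A(\xi)$.

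\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}
Put $u=v_0^{1/r}$, $w=v^{1/r}$, $t=w/u>0$, $\xi=\nabla u$ and $\eta=\nabla w$. Since $u\nabla t=\eta-t\xi$, condition (a) means $\eta=t\xi$, and
\begin{equation}\label{chain}
\nabla\big(v/v_0^{(r-1)/r}\big)=\nabla(ut^r)=t^r\xi+rt^{r-1}(\eta-t\xi).
\end{equation}
If $\xi=0$, the left-hand side of \eqref{picone} is $0$. The right-hand side is nonnegative, and vanishes exactly when $r<p$ or $\eta=0$, as claimed.

Let $\xi\neq0$ and define $s\geq0$ by $A(\eta)=s^pA(\xi)$. The right-hand side of \eqref{picone} is then $s^rA(\xi)$. We have
\begin{equation}\label{level}
\langle a(\xi),\eta\rangle\leq sA(\xi),\quad\text{with equality if and only if }\eta=s\xi .
\end{equation}
This is trivial if $\eta=0$. Otherwise $\eta/s$ and $\xi$ lie on the same level set of $A$, so $(A2)$ gives
\[
p\,\langle a(\xi),\eta/s-\xi\rangle\leq A(\eta/s)-A(\xi)=0,
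\]
strictly unless $\eta/s=\xi$. By Euler's relation, this is \eqref{level}. Now \eqref{chain}, \eqref{level} and the convexity of $\tau\mapsto\tau^r$ yield
\begin{equation}\label{line}
\langle a(\xi),\nabla(ut^r)\rangle\leq\big(t^r+rt^{r-1}(s-t)\big)A(\xi)\leq s^rA(\xi),
\end{equation}
which is \eqref{picone}.

The first inequality in \eqref{line} is an equality exactly when $\eta=s\xi$, and the second exactly when $r=1$ or $s=t$. By $(A1)$, $\eta=\lambda\xi$ with $\lambda\geq0$ forces $\lambda=s$. So equality in \eqref{picone} means (a) if $r>1$, and means (b), which then contains (a), if $r=1$.\qed

\begin{remark}
Each step of \eqref{line} is a special case of the theorem: the first is the case $r=1$, and the second is the case $\eta=s\xi$. Adding their defects shows that, for $\xi\neq0$, the two sides of \eqref{picone} differ by
\[
rt^{r-1}\big(sA(\xi)-\langle a(\xi),\eta\rangle\big)+\big(s^r-t^r-rt^{r-1}(s-t)\big)A(\xi).
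\]
For $A=|\xi|^2$ and $r=2$ this equals $|\eta-t\xi|^2$, and we recover \eqref{classical}. The proof uses only that $u$ and $w$ are positive and have partial derivatives at $x$. Positivity a.e.\ is therefore enough for Theorem \ref{main}.
\end{remark}

\begin{remark}\label{constant}
Condition (a) holds a.e.\ if and only if $v/v_0$ is constant. Indeed, $t/(1+t)$ is bounded and absolutely continuous on almost all segments parallel to the axes. If its gradient vanishes a.e., it belongs to $W^{1,1}(\Omega)$ by the converse part of \cite[Theorem 2.1.4]{Zi}, and is constant because $\Omega$ is connected.

Consequently, if $r>1$, $\nabla v_0\neq0$ a.e.\ and $v/v_0$ is nonconstant, then \eqref{picone} is strict on a set of positive measure.
\end{remark}

\begin{remark}\label{examples}
None of the three hypotheses in the last assertion can be dropped. Let $d=\min\{\dist(\cdot,\partial\Omega),\delta\}$, with $\delta>0$ so small that $d=\delta$ on a ball $B\Subset\Omega$. Equality holds a.e.\ in \eqref{picone} in each of the following examples.
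\begin{itemize}
\item $r>1$ and $v=v_0$, by (a).
\item $r=1$, $v_0=\dist(\cdot,\partial\Omega)$ and $v=v_0^2$, by (b).
\item $1<r<p_-$, $v_0=d^{\,r}$ and $v=v_0+\varphi$, where $\varphi\in C_c^\infty(B)$ is nonnegative and nonzero. Here (c) holds in $B$ and (a) holds elsewhere.
\end{itemize}
Each example contradicts the strictness clause of \cite[Theorem 1.1]{AGW}.
\end{remark}

\subsection{D\'{\i}az--Sa\'a inequality}

\noindent\textbf{Proof of Theorem \ref{DSthm}:}
Put $\alpha_i=A(\nabla w_i)^{1/p}$. Apply Theorem \ref{main} to the pairs $(w_1^r,w_2^r)$ and $(w_2^r,w_1^r)$. With Euler's relation and $r\leq p$, we get
\begin{equation}\label{factor}
D\geq\alpha_1^p+\alpha_2^p-\alpha_1^{p-r}\alpha_2^r-\alpha_2^{p-r}\alpha_1^r
=(\alpha_1^r-\alpha_2^r)(\alpha_1^{p-r}-\alpha_2^{p-r})\geq0 .
\end{equation}

Suppose that $D=0$ a.e. If $r=1$, then
$D=\langle a(\nabla w_1)-a(\nabla w_2),\nabla w_1-\nabla w_2\rangle$.
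So $\nabla w_1=\nabla w_2$ by $(A2)$, and $w_1=w_2$ by the boundary condition. If $r>1$, both applications of \eqref{picone} are equalities. At a.e.\ point, either (a) holds or (c) holds for both pairs. In the latter case $\nabla w_1=\nabla w_2=0$, so (a) holds again. By Remark \ref{constant}, $w_2=cw_1$ for a constant $c>0$.

Finally, whenever $w_2=cw_1$, condition (a) makes the first inequality in \eqref{factor} an equality. Hence
\[
D=(1-c^r)(1-c^{p(x)-r})A(x,\nabla w_1).
\]
This vanishes a.e.\ exactly when $c=1$ or $\nabla w_1=0$ a.e.\ in $\{p>r\}$.\qed

\begin{remark}
Equality in Theorem \ref{DSthm} thus forces $w_1=w_2$ if $r<p_-$, and also if $p\not\equiv r$ and $\nabla w_1\neq0$ a.e. The condition $p\not\equiv r$ alone, used in \cite[Theorem 1.2]{AGW} and \cite[Section 2]{TG}, is not sufficient. For a counterexample, let $r=p_-$ with $\emptyset\neq\{p>r\}\subset B$, and take $A=|\xi|^{p(x)}$, $w_1=d$ and $w_2=2d$, with $B$ and $d$ as in Remark \ref{examples}.
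\end{remark}

\end{document}
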